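\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{\bf Two anyons on the sphere: exact spectrum for all spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We solve the energy eigenvalue problem of two anyons on the sphere in a constant
magnetic field, for arbitrary statistics and total angular momentum $j$. The levels,
with their multiplicities, are the zeros of an explicit finite sum of products of Gamma
functions, and the wavefunctions are finite combinations of hypergeometric functions.
We show that no level outside the known analytic family is linear in the statistics
parameter. For $j=1$ we prove the level flow and the monotonicity that had been observed
numerically.
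\end{abstract}

\tableofcontents

\section{Introduction}

Two anyons on the plane are an elementary quantum system \cite{LMW}: the center of mass
separates, and the statistics only shifts the relative angular momentum. On the sphere
there is no such separation. Partial waves of different relative angular momentum are
coupled, and the statistics raises the centrifugal barrier of some of them while lowering
that of others.

Anyons on the sphere were studied early on in \cite{CMO}. Ouvry and Polychronakos
\cite{OP} constructed a family of analytic eigenstates, with energies linear in the
statistics parameter $\alpha$. In \cite{PO}, the work closest to ours, they reduced the
two-anyon problem at total spin $j$ to $2j+1$ coupled ordinary differential equations.
They solved these when only analytic states occur, and computed the nonanalytic $j=1$
levels numerically. An explicit equation for these levels, and the spectrum at higher
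spin, were left open. Brooks, Lemeshko, Lundholm and Yakaboylu \cite{BLLY} then proposed a
realization by molecular impurities, and obtained the low-lying spectrum, without the
restriction to $j=1$, by numerical diagonalization. Two-anyon states on the sphere have
recently served as a reference for quantum Hall quasiparticles \cite{GJ}. To our knowledge
the nonlinear levels have not been determined exactly for any spin.

In this paper we determine them for all spins. The result is equation (\ref{main}): an
explicit entire function of the energy whose zeros are exactly the levels, counted with
multiplicity. It also gives the eigenfunctions, and it implies that the known analytic
levels are the only linear ones.

Our approach uses the difference $K$ of the two single-particle Hamiltonians. As a
differential operator it commutes with their sum. It does not respect the anyonic boundary
conditions and is not a symmetry, but it splits the space of local solutions into
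hypergeometric ones, and the boundary conditions take a simple form in terms of its powers.
Solving a matrix radial equation through a second commuting operator is an idea from the
theory of matrix-valued spherical functions \cite{GPT}; for the two-body problem on spheres
with central potentials see \cite{Sh}. Our local solutions are the usual coupled monopole
harmonics \cite{WY}, continued to noninteger flux and Landau level. The new steps are the
treatment of the boundary conditions and the evaluation of the resulting determinant.

\section{General formulation}
\label{gen}

We use the conventions of \cite{PO}. The particles have mass $1/2$ and unit charge, the
sphere has unit radius, and the magnetic field is $B\ge0$. We put $\nu=2B$. Rotational
invariance requires $\nu-\alpha$ to be an integer. In terms of the stereographic
coordinates $z_1,z_2$ define
\begin{equation}
u_a=\frac{\bar z_a}{1+|z_a|^2},\quad z=z_1-z_2,\quad x=1-zu_1,\quad y=1+zu_2,\quad
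s=xy,\quad t=1-s .
\end{equation}
If $\rho$ is the geodesic distance between the particles, then $t=\sin^2(\rho/2)$. Writing
the multivalued wavefunction as $\prod_a(1+|z_a|^2)^{-B}\,\psi$, the Hamiltonian acting on
$\psi$ is
\begin{equation}
H=H_1+H_2,\qquad
H_a=u_a^2\partial_{u_a}^2+(\nu+2)u_a\partial_{u_a}-\partial_{z_a}\partial_{u_a}.
\label{H}
\end{equation}

The Hilbert space is most easily described by the single-valued function
$\Phi=t^{\nu/2}z^{-\nu}\psi$, which is a scalar under rotations and has the ordinary $L^2$
norm. On it
\begin{equation}
H_a=-(1+|z_a|^2)^2\,(\partial_a+B\,\partial_a\ln t)(\bar\partial_a-B\,\bar\partial_a\ln t).
\end{equation}
Thus $H+\nu$ is a magnetic Laplacian. Its vector potential is rotation invariant, smooth
for $\rho>0$, of order $1/\rho$, and orthogonal to the gradient of $\rho$. We take the
Friedrichs extension, which describes ideal anyons. Its form domain consists of all $\Phi$
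of finite kinetic energy, since such a function can be truncated and then cut off
logarithmically near $\rho=0$ (see \cite{LS} for the plane). We will see that this choice
selects the bounded eigenfunctions, as in \cite{PO}.

The lowest weight states of spin $j=0,1,2,\dots$ are \cite{PO}
\begin{equation}
\psi=z^{\nu-j}f(x,y),\qquad f=\sum_{m=-j}^{j}y^m f_m(s).
\label{bottom}
\end{equation}
Indeed, $1/z$, $x/z$ and $y/z$ are lowest weight scalar wavefunctions of spin one. Their
products give $2j+1$ independent lowest weight functions of spin $j$ on each rotation orbit
$0<t<1$, and by the Peter--Weyl theorem there are no others.

Particle exchange acts on $f$ by $(Pf)(x,y)=f(y,x)$. We call {\it sector} $(j,\sigma)$ the
states with $Pf=(-1)^\sigma f$, where $\sigma=0$ or $1$ and $\sigma\le j$. Their statistics
is
\begin{equation}
\alpha=\nu-j+\sigma \pmod 2 .
\end{equation}
For given $B$ and $\alpha$, therefore, each $j$ comes with a definite $\sigma$. We will fix
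the sector and vary $\nu$.

We need one standard fact: in each sector the spectrum is discrete, and the ordered levels
are continuous in $\nu$ (compare \cite{cont} for planar ground states). By the diamagnetic
and Sobolev inequalities, normalized functions of bounded energy are bounded in
$L^4(S^2\times S^2)$, uniformly for bounded $\nu$. They cannot concentrate at $\rho=0$, and
away from $\rho=0$ Rellich's theorem applies, so they form a precompact set in $L^2$. This
gives discreteness. Since the energy cannot increase in such a limit, the min-max principle
also gives lower semicontinuity of each level. Upper semicontinuity follows from trial
functions supported away from $\rho=0$.

\section{Making use of a commuting operator}

In this section, and until the end of section \ref{complete}, $\nu$ is not an integer.

\subsection{The radial equations}

Acting on $f$ in (\ref{bottom}), the operator $H_1$ is
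\begin{equation}
H_1=-x(1-x)\partial_x^2-(1-y)\partial_x\partial_y+[(\nu+2)x-j-1]\,\partial_x ,
\end{equation}
and $H_2=PH_1P$. For $f=h(y)F(s)$, with $\theta=y\partial_y$, this gives
\begin{align}
H_1f&=s(s-1)F''h+F'\,\bigl[(\nu+2)s-1-\theta+y(\theta-j)\bigr]h, \nonumber\\
H_2f&=s(s-1)F''h+F'\,\bigl[(\nu+2)s-1-\theta+2s\theta-sy^{-1}(\theta+j)\bigr]h
\label{H12}\\
&\qquad+F\,\bigl[\theta+\nu+1-y^{-1}(\theta+j)\bigr]\theta h .\nonumber
\end{align}
We replace the monomials $y^m$ by a basis adapted to the position of particle 2,
\begin{equation}
f=\sum_{\mu=-j}^{j}e_\mu F_\mu(t),\qquad e_\mu=y^{-\mu}(1-y)^{j+\mu}.
\label{basis}
\end{equation}
It satisfies $\theta e_\mu=-\mu e_\mu-(j+\mu)e_{\mu-1}$ and $y^{-1}e_\mu=e_\mu+e_{\mu+1}$.
Introduce
\begin{equation}
\Lambda^-_\mu=t\partial_t+\nu+\mu,\qquad \Lambda^+_\mu=(1-t)\partial_t+\mu,\qquad
\omega_\mu=j(j+1)-\mu(2\mu+\nu).
\end{equation}
Substituting in (\ref{H12}), we find that $H_1$ is diagonal and that $K=H_2-H_1$ is of
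first order:
\begin{align}
(H_1F)_\mu&=\bigl[t(t-1)\partial_t^2+\bigl((\nu+2)t-\nu-\mu-1\bigr)\partial_t\bigr]F_\mu
\nonumber\\
&=\bigl[\mu(\nu+\mu+1)-\Lambda^-_{\mu+1}\Lambda^+_\mu\bigr]F_\mu
=\bigl[(\mu-1)(\nu+\mu)-\Lambda^+_{\mu-1}\Lambda^-_\mu\bigr]F_\mu ,\label{H1}\\
(KF)_\mu&=\omega_\mu F_\mu-(j+\mu+1)\Lambda^-_{\mu+1}F_{\mu+1}
+(j-\mu+1)\Lambda^+_{\mu-1}F_{\mu-1}.\label{K}
\end{align}
Components with $|\mu|>j$ are zero. The eigenvalue equation is
\begin{equation}
(2H_1+K)F=EF .
\label{eq}
\end{equation}
For every complex $E$ it has $2(2j+1)$ independent solutions on $0<t<1$. Since $H_1$ and
$H_2$ commute, $K$ and $P$ act on these solutions, and $PK=-KP$.

The system has a reflection property. The substitution
\begin{equation}
F_\mu=(-1)^\mu\, t^{-\nu-\mu}s^{\mu}\,\widetilde F_{-\mu}
\label{refl}
\end{equation}
turns $\Lambda^\pm_\mu$ into $\Lambda^\mp_{-\mu}$ with $\nu$ replaced by $-\nu$. By
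(\ref{H1}) and (\ref{K}), it turns $K$ and $H_1$ into $K$ and $H_1-\nu$ at field $-\nu$.

\subsection{Behavior at the singular points}
\label{frob}

Insert $F_\mu=\sum_{m\ge0}a_{\mu,m}t^m$ or $F_\mu=\sum_{m\ge0}b_{\mu,m}s^m$ in (\ref{eq}).
The recursion relations are
\begin{align}
(m+1)\bigl[2(m+1+\nu+\mu)\,a_{\mu,m+1}-(j-\mu+1)\,a_{\mu-1,m+1}\bigr]&=Q_{\mu,m}[a],
\label{rect}\\
(m+1)\bigl[2(m+1-\mu)\,b_{\mu,m+1}-(j+\mu+1)\,b_{\mu+1,m+1}\bigr]&=Q_{\mu,m}[b],
\label{recs}
\end{align}
where
\begin{align}
Q_{\mu,m}[a]={}&\bigl[2m(m+\nu+1)+\omega_\mu-E\bigr]a_{\mu,m}
-(j+\mu+1)(m+\nu+\mu+1)\,a_{\mu+1,m}\nonumber\\
&+(j-\mu+1)(\mu-1-m)\,a_{\mu-1,m}.
\end{align}
For large $m$ the matrix that advances either recursion is $1+O(1/m)$, uniformly for
bounded $E$. The series below therefore converge in the unit disk and are entire in $E$.

\medskip\noindent
a) {\it Coincidence point $t=0$.} The numbers $a_\mu\equiv a_{\mu,0}$ are free, and
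(\ref{rect}) determines the remaining coefficients. We call these $2j+1$ solutions analytic.
By induction,
\begin{equation}
a_{\mu,m}\ \text{ is a linear combination of the }a_{\mu'}\text{ with }\mu'\le\mu+m,
\label{weight}
\end{equation}
with coefficients polynomial in $E$. The reflection (\ref{refl}) provides $2j+1$
antianalytic solutions $F_\mu=t^{-\nu-\mu}(c_\mu+O(t))$, with free $c_\mu$. Every solution
is uniquely the sum of an analytic and an antianalytic one, so $a_\mu(F)$ and $c_\mu(F)$ are
coordinates on the solution space. The two kinds have different monodromy around $t=0$, so
$K$ and $P$ preserve each kind.

\medskip\noindent
b) {\it Antipodal point $s=0$.} We call a solution regular if $F_\mu$ is
$s^{\max(\mu,0)}$ times a power series in $s$, and denote the leading coefficient by
$r_\mu=b_{\mu,\max(\mu,0)}$. If $b_{\mu,m}=0$ for $m<\mu$, both sides of (\ref{recs}) vanish
for $m<\mu$. The other equations determine all further coefficients, in order of increasing
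$m$ and decreasing $\mu$. Hence the $r_\mu$ are free. For a regular solution $f$ is a power
series in $x$ and $y$, and
\begin{equation}
f(x,0)=\sum_{\mu=0}^{j}r_\mu x^\mu,\qquad
f(0,y)=\sum_{\mu=0}^{j}r_{-\mu}\,y^\mu(1-y)^{j-\mu}.
\label{axes}
\end{equation}
The operator $P$ exchanges these two polynomials. The regular solutions in the sector
$(j,\sigma)$ are therefore parametrized freely by $r_\sigma,\dots,r_j$, and their number is
\begin{equation}
d=j+1-\sigma .
\end{equation}

\subsection{Acceptable solutions}

Let $\zeta=(z_1-z_2)/(1+z_1\bar z_2)$ be the coordinate of particle 1 as seen from
particle 2, so that $|\zeta|^2=t/s$. Then (\ref{basis}) reads
\begin{equation}
\Phi=t^{\nu/2}\sum_\mu\zeta^\mu F_\mu(t)\,\frac{(-\bar z_2)^{j+\mu}}{(1+|z_2|^2)^j}.
\end{equation}
This is a Fourier series in $\arg\zeta$. Its $\mu$-th term has size
$t^{(\nu+\mu)/2}s^{-\mu/2}|F_\mu|$, times a smooth function of the orientation of the pair.
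At the antipode $1/\zeta$ is a local coordinate, and an eigenfunction must be real analytic.
This holds precisely for the regular solutions.

At the coincidence point the condition is
\begin{equation}
a_\mu=0\quad\text{if }\nu+\mu<0,\qquad\qquad c_\mu=0\quad\text{if }\nu+\mu>0 .
\label{bc}
\end{equation}
If (\ref{bc}) fails, some Fourier component contains the power $\rho^{-|\nu+\mu|}$. It cannot
cancel, because $\nu$ is not an integer. Then $\Phi$ is unbounded and its radial derivative
is not square integrable. If (\ref{bc}) holds, then by (\ref{weight}) $a_{\mu,m}$ vanishes
unless $\nu+\mu+m>0$. The analytic part of $\Phi$ then contains only positive powers of
$\rho$, and by reflection so does the antianalytic part. Thus $\Phi=O(\rho^\epsilon)$ for
some $\epsilon>0$, its covariant gradient is $O(\rho^{\epsilon-1})$, and its energy is finite.

We now express (\ref{bc}) through $K$ and the two functionals
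\begin{equation}
A(F)=\frac{a_{-j}(F)}{\Gamma(j-\nu)},\qquad C(F)=\frac{c_{j}(F)}{\Gamma(j+\nu)} .
\end{equation}
Evaluating (\ref{K}) at $t=0$ and using (\ref{weight}) for $a_{\mu-1,1}$, we get, for $\mu<j$,
\begin{equation}
a_\mu(KF)=-(j+\mu+1)(\nu+\mu+1)\,a_{\mu+1}(F)+\text{terms in }a_{\mu'}(F),\ \mu'\le\mu .
\end{equation}
The first coefficient is nonzero and independent of $E$. So the numbers $A(K^pF)$,
$p=0,\dots,2j$, are related to $a_{-j},\dots,a_j$ by a triangular matrix, polynomial in $E$,
with a constant nonzero diagonal. By reflection, the same is true of $C(K^pF)$ and
$c_j,\dots,c_{-j}$. Therefore the $A(K^pF)$ and $C(K^pF)$ with $0\le p\le2j$ are also
coordinates on the solution space, and (\ref{bc}) becomes
\begin{equation}
A(K^pF)=0\quad\text{for }p<j-\nu,\qquad C(K^pF)=0\quad\text{for }p<j+\nu .
\label{bcK}
\end{equation}

It remains to include the exchange. With $\xi=(1-y)/y$ we have $e_\mu=y^j\xi^{j+\mu}$ and
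$x=s(1+\xi)$, so
\begin{equation}
\sum_\mu(PF)_\mu\,\xi^{j+\mu}=\sum_\mu s^{-\mu}(1+\xi)^{j-\mu}(t-s\xi)^{j+\mu}F_\mu .
\end{equation}
The coefficients of $\xi^0$ and $\xi^{2j}$ show that $A(PF)=A(F)$ and $C(PF)=C(F)$. Since
$PK=-KP$, both $A(K^pF)$ and $C(K^pF)$ vanish in the sector $\sigma$ unless $p-\sigma$ is
even. We are left with $d$ conditions,
\begin{equation}
A(K^{\sigma+2i}F)=0\quad(0\le i<q),\qquad C(K^{\sigma+2i}F)=0\quad(0\le i<d-q),
\label{bcfinal}
\end{equation}
where
\begin{equation}
q=\max\Bigl(0,\Bigl\lceil\frac{j-\sigma-\nu}{2}\Bigr\rceil\Bigr).
\label{q}
\end{equation}
The sector contains $d$ partial waves, of relative angular momentum $\nu-j+\sigma+2i$ with
$0\le i<d$, and $q$ counts the negative ones. Note that $q\le d-1$.

\section{Solution of the eigenvalue problem}

\subsection{Common eigenfunctions of $H_1$ and $H_2$}

Let ${\bf F}(a,b;c;s)={}_2F_1(a,b;c;s)/\Gamma(c)$, which is entire in $c$. For generic
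complex $n$ put
\begin{equation}
U_\mu=\Gamma(n+1-\mu)\,{\bf F}(-n,\,n+\nu+1;\,1-\mu;\,s).
\end{equation}
This function is regular at $s=0$ in the sense of section \ref{frob}, and it is an
eigenfunction of (\ref{H1}) with eigenvalue $n(n+\nu+1)$. The contiguous relations
\cite[\S15.5]{DLMF}
\begin{align}
(s\partial_s+c-1)\,{\bf F}(a,b;c;s)&={\bf F}(a,b;c-1;s),\nonumber\\
\bigl((1-s)\partial_s+c-a-b\bigr){\bf F}(a,b;c;s)&=(c-a)(c-b)\,{\bf F}(a,b;c+1;s)
\end{align}
give $\Lambda^+_\mu U_\mu=(\mu-n)U_{\mu+1}$ and $\Lambda^-_\mu U_\mu=(n+\nu+\mu)U_{\mu-1}$.

We look for solutions of $KF=\kappa F$ of the form $F_\mu=g_{j+\mu}U_\mu$. With
$\beta=n+\nu+1-j$, the constants $g_0,\dots,g_{2j}$ must obey
\begin{equation}
(\omega_{p-j}-\kappa)\,g_p-(p+1)(\beta+p)\,g_{p+1}+(2j+1-p)(p-1-j-n)\,g_{p-1}=0 .
\end{equation}
Equivalently, $g(\xi)=\sum_pg_p\xi^p$ is a polynomial solution, of degree at most $2j$, of
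\begin{equation}
\xi(1+\xi)^2g''+(1+\xi)\bigl[\beta+(1-3j-n)\xi\bigr]g'
+\bigl[2j(j+n)\xi+\kappa-j(\nu+1-j)\bigr]g=0 .
\end{equation}
This equation has three regular singular points. At $\xi=0$ the exponents are $0$ and
$1-\beta$. At infinity the solutions grow as $\xi^{2j}$ and $\xi^{j+n}$. At $\xi=-1$ one
exponent is $j-k$ if $\kappa=k(2n+k+\nu+1)$. For this $\kappa$ it is solved by
\begin{equation}
g(\xi)=(1+\xi)^{j-k}\,{}_2F_1(-j-k,\,-n-k;\,\beta;\,-\xi),
\label{g}
\end{equation}
which is a polynomial of degree $2j$ for $k=0,1,\dots,j$. With $(a)_m=\Gamma(a+m)/\Gamma(a)$,
its extreme coefficients are $g_0=1$ and $g_{2j}=(-n-k)_{j+k}/(\beta)_{j+k}$.

We normalize the solution as
\begin{equation}
F^{(k)}_\mu=(-n-\nu)_j\;g_{j+\mu}\,\frac{\Gamma(n+1-\mu)}{\Gamma(n+k+1)}\,
{\bf F}(-n,\,n+\nu+1;\,1-\mu;\,s).
\label{Fk}
\end{equation}
It describes particles in the ``Landau levels'' $n$ and $n+k$, with energy
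\begin{equation}
E=n(n+\nu+1)+(n+k)(n+k+\nu+1).
\label{lin}
\end{equation}
At a given energy each $k$ has its own value $n=n_k$, namely
\begin{equation}
W=2E+(\nu+1)^2,\qquad L_k=\sqrt{W-k^2},\qquad n_k=\tfrac12(L_k-k-\nu-1),
\label{W}
\end{equation}
and the eigenvalue of $K$ is $\kappa_k=kL_k$.

By the connection formula \cite[\S15.8]{DLMF}, the two leading terms of
${\bf F}(a,b;c;s)$ at $t=0$ are
\begin{equation}
\frac{\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}\qquad\text{and}\qquad
\frac{\Gamma(a+b-c)}{\Gamma(a)\Gamma(b)}\,t^{c-a-b}.
\end{equation}
We apply this to the components $\mu=-j$ and $\mu=j$ of (\ref{Fk}). For the latter we use
\[
(-n-\nu)_j\,g_{2j}=(-1)^k\,
\frac{\Gamma(n+\nu+1)\,\Gamma(n+k+1)}{\Gamma(n+1-j)\,\Gamma(n+k+\nu+1)} .
\]
All dependence on $j$ cancels, and we obtain
\begin{equation}
A(F^{(k)})=\frac{1}{\Gamma(-n-\nu)\Gamma(n+k+1)}=\Delta_k^-,\qquad
C(F^{(k)})=\frac{(-1)^k}{\Gamma(-n)\Gamma(n+k+\nu+1)}=(-1)^k\Delta_k^+,
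\label{AC}
\end{equation}
where
\begin{equation}
\Delta_k^\pm(E)=\frac{1}{\Gamma\!\left(\frac{1+k\pm\nu+L_k}{2}\right)
\Gamma\!\left(\frac{1+k\pm\nu-L_k}{2}\right)} .
\label{Delta}
\end{equation}
These functions are even in $L_k$, and hence entire in $E$.

\subsection{The quantization condition}

For $k=\sigma,\dots,j$ we project on the sector,
\begin{equation}
\Psi_k=\tfrac12\,\kappa_k^{-\sigma}\bigl(1+(-1)^\sigma P\bigr)F^{(k)},\qquad
\lambda_k=\kappa_k^2=k^2(W-k^2).
\end{equation}
Then $K^2\Psi_k=\lambda_k\Psi_k$, and (\ref{AC}) gives
\begin{equation}
A(K^{\sigma+2i}\Psi_k)=\lambda_k^i\,\Delta_k^-,\qquad
C(K^{\sigma+2i}\Psi_k)=(-1)^k\lambda_k^i\,\Delta_k^+ .
\label{data}
\end{equation}
These are coordinates on the solutions in the sector, so $\Psi_k$ extends to an entire
function of $E$. By continuity it is regular at $s=0$ for every $E$.

The conditions (\ref{bcfinal}) for $\sum_kv_k\Psi_k$ read ${\bf M}v=0$. The $d\times d$
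matrix ${\bf M}$ has the $q$ rows $(\lambda_k^i\Delta_k^-)$ with $i<q$, and the $d-q$ rows
$((-1)^k\lambda_k^i\Delta_k^+)$ with $i<d-q$. We divide its determinant by the Vandermonde
determinant
\begin{equation}
V=\prod_{\sigma\le k<l\le j}(\lambda_l-\lambda_k),\qquad
\lambda_l-\lambda_k=(l^2-k^2)(W-k^2-l^2).
\end{equation}
Expand $\det{\bf M}$ along its first $q$ rows. Each minor is a Vandermonde determinant times
a product of $\Delta$'s, and the factors $(-1)^k$ cancel the signs of the Laplace expansion.
So $\det{\bf M}/V=\pm\D$, with
\begin{equation}
\boxed{\;\D(E)=\sum_{\substack{S\subset\{\sigma,\dots,j\}\\ |S|=q}}\;
\prod_{k\in S}\Delta_k^-\;\prod_{l\notin S}\Delta_l^+\;
\prod_{k\in S,\;l\notin S}\frac{1}{|k^2-l^2|\,(W-k^2-l^2)}\;}
\label{main}
\end{equation}
Here $l$ runs over the complement of $S$ in $\{\sigma,\dots,j\}$, and $q$, $W$ and
$\Delta_k^\pm$ are given by (\ref{q}), (\ref{W}) and (\ref{Delta}). Our main result is the
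following.

\medskip
{\it For every sector $(j,\sigma)$ and every $\nu\ge0$, the function $\D$ is entire in $E$
and its zeros are exactly the energy levels. The order of a zero is the number of spin-$j$
multiplets at that energy.}

\subsection{Completeness and multiplicities}
\label{complete}

To prove this we must show that no level is lost or created where the $\Psi_k$ fail to be a
basis of regular solutions. We compare them with the basis that has unit data
$r_\sigma,\dots,r_j$, which is entire and exists for every $E$. Let ${\bf J}(E)$ be the
matrix of the conditions (\ref{bcfinal}) in that basis. It is entire, and its kernel is the
space of lowest weight eigenstates of energy $E$. Moreover
\begin{equation}
{\bf M}={\bf J}\,{\bf T},\qquad T_{\mu k}=r_\mu(\Psi_k),\qquad \sigma\le\mu,k\le j .
\end{equation}
We claim that $\det{\bf T}$ is a nonzero constant times $V$.

\medskip\noindent
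a) {\it $\det{\bf T}/V$ is entire.} At $W=k^2+l^2$ with $k\ne l$ we have
$\lambda_k=\lambda_l$, and we may take $L_k=l$ and $L_l=k$. By
$\Gamma(\frac12+w)\Gamma(\frac12-w)=\pi/\cos\pi w$, the products $\Delta_k^-\Delta_l^+$ and
$\Delta_k^+\Delta_l^-$ are a common factor times $\cos\frac\pi2(k-l-\nu)$ and
$\cos\frac\pi2(k-l+\nu)$, respectively. Hence
\begin{equation}
\Delta_k^-\Delta_l^+=(-1)^{k-l}\Delta_k^+\Delta_l^-\qquad\text{at }W=k^2+l^2 .
\label{node}
\end{equation}
By (\ref{data}), $\Psi_k$ and $\Psi_l$ are then linearly dependent. Different pairs
$\{k,l\}$ with the same $k^2+l^2$ are disjoint. The corank of ${\bf T}$ is therefore at least
the number of such pairs, which is the order of the zero of $V$.

\medskip\noindent
b) {\it $\det{\bf T}/V$ is bounded.} The coefficients $g_p$ in (\ref{g}) are rational in $n$
and bounded as $n\to\infty$. The leading coefficient of ${\bf F}$ in (\ref{Fk}) is $1/|\mu|!$
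for $\mu\le0$, and $(-n)_\mu(n+\nu+1)_\mu/\mu!$ for $\mu>0$. So $r_\mu(F^{(k)})$ is rational
in $n$ and of order $n^{j-k+|\mu|}$. By (\ref{axes}), for $\mu\ge0$ the number
$r_\mu(PF^{(k)})$ is a fixed combination of $r_0(F^{(k)}),\dots,r_{-\mu}(F^{(k)})$, and obeys
the same bound. Consequently
\begin{equation}
T_{\mu k}=O\bigl(|W|^{(j-\sigma+\mu-k)/2}\bigr),\qquad
\det{\bf T}=O\bigl(|W|^{d(d-1)/2}\bigr)
\end{equation}
as $W\to\infty$ in the complex plane. The degree of $V$ is also $d(d-1)/2$.

\medskip
By Liouville's theorem $\det{\bf T}/V$ is constant. It is not zero, because for generic $E$
the $\Psi_k$ are nonzero eigenvectors of $K^2$ with distinct eigenvalues. Thus $\D$ is a
nonzero constant times $\det{\bf J}$, and its zeros are exactly the levels.

Next let $E_0$ be a level. The order of the zero of $\det{\bf J}$ equals
$\dim\ker{\bf J}(E_0)$ unless there are vectors $v\ne0$ and $w$ with ${\bf J}v=0$ and
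${\bf J}'v+{\bf J}w=0$ at $E_0$. Suppose there are, and let $F(E)$ be the regular solution
with data $v+(E-E_0)w$. The coefficients in (\ref{bc}) then vanish to second order at $E_0$.
So $\dot F=\partial_EF(E_0)$ also has finite energy, and $(H-E_0)\dot F=F(E_0)$.
Self-adjointness gives
$\|F(E_0)\|^2=\langle F(E_0),(H-E_0)\dot F\rangle=0$, a contradiction. This proves the main
result for noninteger $\nu$.

We have also obtained the eigenfunctions. They are $\sum_kv_k\Psi_k$ with ${\bf M}v=0$. At
the finitely many energies where $V=0$, one uses instead the basis $\Psi\,{\bf T}^{-1}$,
whose singularities are removable.

\subsection{Flow of the levels}

Relation (\ref{node}) holds for all complex $\nu$, so the argument of (a) applies to
${\bf M}$ as well. At fixed $q$, then, $\D$ is entire in both $E$ and $\nu$. For real $\nu$
and $W<0$ all terms of (\ref{main}) are nonzero and have the same sign, so $\D$ never
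vanishes identically in $E$. The integer $q$ is right continuous in $\nu$, and the ordered
levels are continuous. Hurwitz's theorem therefore extends the main result to integer $\nu$.

At $\nu=M$, an integer, the particles are bosons or fermions, and Landau level $n$ has spin
$n+M/2$. By the addition of angular momenta, the levels of the sector are (\ref{lin}) with
\begin{equation}
n=0,1,2,\dots,\qquad \sigma\le k\le j,\qquad 2n+k+M\ge j .
\label{free}
\end{equation}
As $\nu$ goes from $M$ to $M+1$, the $i$-th zero of $\D$ runs continuously from the $i$-th
lowest entry of this list for $M$ to the $i$-th lowest entry for $M+1$.

\subsection{Linear and nonlinear states}

For $\nu\ge j-\sigma$ we have $q=0$ and $\D=\prod_k\Delta_k^+$. The zeros are (\ref{lin})
with $n=0,1,2,\dots$ and $\sigma\le k\le j$. These are the analytic levels of \cite{OP,PO}.
There are no other linear ones:

\medskip
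{\it For $\nu<j-\sigma$, no level of the sector $(j,\sigma)$ is a linear function of $\nu$ on
any interval.}
\medskip

Suppose that $E=E_*+b\nu$ is a level on an interval, on which we may take $q$ fixed, with
$1\le q\le d-1$. Then $\D(E_*+b\nu)=0$ for all complex $\nu$. Along this line
$L_k^2=(\nu+b+1)^2+c-k^2$ for a constant $c$. For large $|\nu|$ choose the branches
$L_k\sim\nu$, on which the $n_k$ are holomorphic and bounded. Define
\begin{equation}
\widehat\Delta_k=\Delta_k^-\,\frac{\cos\pi n_k}{\sin\pi(n_k+\nu)}
=-\frac{\cos\pi n_k}{\pi}\,\frac{\Gamma(n_k+\nu+1)}{\Gamma(n_k+k+1)},
\label{hat}
\end{equation}
and let $\widehat\D$ be (\ref{main}) with each $\Delta_k^-$ replaced by $\widehat\Delta_k$.
Then $\widehat\D=\D=0$ at all large $\nu\in\frac12+2\mathbb Z$. The function
$\Gamma(\nu)^{d-2q}\,\widehat\D$ is holomorphic and polynomially bounded in a right half
plane. By Carlson's theorem such a function cannot vanish on an arithmetic progression
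unless it is zero. Hence $\widehat\D\equiv0$.

Choose an index $k_0$ such that $k^2\ne c$ for all $k\ne k_0$. Each $L_k$ with $k\ne k_0$ has
branch points in $\nu$ that it shares with no other $L_l$, so its sign can be reversed
independently by analytic continuation. This sends $n_k$ to $-n_k-k-\nu-1$. It leaves all the
$\Delta^\pm_l$ unchanged, and decreases $\widehat\Delta_k$ by
\begin{equation}
\Delta_k^-\,\frac{\sin\pi(2n_k+\nu)\,\cos\pi\nu}{\sin\pi n_k\,\sin\pi(n_k+\nu)}\not\equiv0 .
\end{equation}
Now $\widehat\D$ is a polynomial of degree at most one in each of the $d-1$ variables
$\widehat\Delta_k$, $k\ne k_0$, and it vanishes when each variable takes either of two
distinct values. All its coefficients must vanish. The monomials of degree $q$ give
$\Delta_{k_0}^+\equiv0$, and those of degree $q-1$ give $\widehat\Delta_{k_0}\equiv0$. By
(\ref{AC}), the first identity forces $n_{k_0}$ to be a constant nonnegative integer. But then
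$\widehat\Delta_{k_0}\not\equiv0$ by (\ref{hat}), a contradiction.

\section{Levels of low spin}

\subsection{The case $j=1$}

The only nonlinear sector is $\sigma=0$ with $\nu<1$. This is the case treated numerically
in \cite{PO}, where $\nu$ is called $\alpha$ and runs from fermions at $0$ to bosons at $1$.
Here $q=1$ and
\begin{equation}
\D=\frac{\Delta_0^-\Delta_1^++\Delta_1^-\Delta_0^+}{W-1},\qquad
F=\Delta_1^+\Psi_0+\Delta_0^+\Psi_1 .
\label{j1}
\end{equation}
Let $\gamma(L)=\Gamma(\frac{L+1+\nu}2)/\Gamma(\frac{L+1-\nu}2)$. For $W\ge4$ the reflection
formula for the Gamma function turns $\D=0$ into
\begin{equation}
e^{\delta}\cos\frac{\pi(L_0+\nu)}2\,\sin\frac{\pi(L_1-\nu)}2
+e^{-\delta}\cos\frac{\pi(L_0-\nu)}2\,\sin\frac{\pi(L_1+\nu)}2=0,
\label{trig}
\end{equation}
where $L_0=\sqrt W$, $L_1=\sqrt{W-1}$ and
$e^{2\delta}=\gamma(L_0)^2/[\gamma(L_1+1)\gamma(L_1-1)]$. We will show the following.

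\medskip
{\it For $0<\nu<1$ the levels are simple and are labeled by $N=2,3,\dots$, with
$N^2<W_N<N^2+1$. Each $E_N$ is a strictly decreasing function of $\nu$. As $N\to\infty$,
uniformly in $\nu$,}
\begin{equation}
E_N=\frac{N^2-(1+\nu)^2}{2}+\frac14
+(-1)^N\Bigl(\frac{\cos\pi\nu}{4}+\frac{\nu\sin\pi\nu}{\pi N}\Bigr)+O(N^{-2}).
\label{asym}
\end{equation}
Comparing with (\ref{free}), the level $N=2n+2$ connects the Landau levels
$(n,n+1)\to(n,n)$, and $N=2n+3$ connects $(n+1,n+1)\to(n,n+1)$. This flow and the
monotonicity are the numerical observations of \cite{PO}.

\subsubsection{Location of the levels}

The integral representation of the digamma function gives
$(\ln\gamma)'(L)=\int_0^\infty e^{-Lr}\frac{\sinh\nu r}{\sinh r}\,dr$, so
\begin{equation}
\delta=\int_0^\infty\bigl(e^{-L_1r}\cosh r-e^{-L_0r}\bigr)\frac{\sinh\nu r}{r\sinh r}\,dr .
\label{deltaint}
\end{equation}
The bracket is positive and decreasing in $W$. Its integral is
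$L_1/(W-2)-1/L_0\le1/(W-2)$, and at $\nu=1$ we have $\delta=\frac12\ln\frac W{W-2}$. Using
$\sinh\nu r\le\nu\sinh r$ and $\cosh\nu r/\sinh r\le1+1/r$, we obtain for $W\ge4$
\begin{equation}
0<\delta\le\frac{\nu}{W-2},\qquad 0<-\partial_W\delta\le\frac1{W(W-2)},\qquad
0<\partial_\nu\delta\le\frac2{W-2}.
\label{bounds}
\end{equation}

In the window $N^2\le W\le N^2+1$ put $(\eta,\eta')=(L_0-N,\,N-L_1)$ for even $N$, and
$(\eta,\eta')=(N-L_1,\,L_0-N)$ for odd $N$. Both numbers are nonnegative, and
$\eta+\eta'=1/(L_0+L_1)$. With
\begin{equation}
\tau=\tan\frac{\pi\nu}2,\qquad X=\tau\tan\frac{\pi\eta}2,\qquad
Y=\frac1\tau\tan\frac{\pi\eta'}2,
\end{equation}
equation (\ref{trig}) becomes $e^{2\delta}(1-X)(1+Y)=(1+X)(1-Y)$, that is,
\begin{equation}
X-Y=(1-XY)\tanh\delta .
\label{XY}
\end{equation}
At the end of the window where $X=0$, the left side is smaller than the right side. At the
end where $Y=0$ it is larger, since $X\ge\pi^2\nu/(8L_0)>\nu/(W-2)$. So each window contains a
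level in its interior.

For large $N$ and $L_0=N+\frac12$, the left side of (\ref{trig}) is $\sin\pi L_0+O(1/N)$,
which is nonzero for all $0\le\nu\le1$. By continuity, the number of levels with
$L_0<N+\frac12$ is independent of $\nu$. At $\nu=0$ it is $N-1$, by (\ref{free}). The levels
just found are therefore all the levels, and they are simple.

Finally, (\ref{deltaint}) gives $\delta=\nu/N^2+O(N^{-4})$. For $W=N^2+w$ we have
$L_0-N=w/(2N)+O(N^{-3})$ and $N-L_1=(1-w)/(2N)+O(N^{-3})$. Multiply (\ref{XY}) by
$\frac12\sin\pi\nu$ and expand. The result is that $w$ for even $N$, and $1-w$ for odd $N$,
equals
\[
\cos^2\frac{\pi\nu}2+\frac{2\nu\sin\pi\nu}{\pi N}+O(N^{-2}).
\]
This is (\ref{asym}).

\subsubsection{Monotonicity}

By (\ref{W}) we must show that $dW_N/d\nu<2(1+\nu)$. Since $XY<1$, equation (\ref{XY})
implies $0<Y<X<1$ and $X-Y\le\delta$. It can be written as $\Omega=\delta$, with
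$\Omega=\artanh X-\artanh Y$. Let $m=\pi(\tau+1/\tau)/(4L_0)$, so that $m\ge\pi/(2L_0)$.
Differentiation gives
\begin{equation}
(-1)^N\partial_W\Omega\ge m,\qquad 0<\partial_\nu\Omega\le2L_0\,m\,\frac{X+Y}{1-X^2}.
\end{equation}
For even $N$, (\ref{bounds}) yields at once
\begin{equation}
\frac{dW_N}{d\nu}=\frac{\partial_\nu\delta-\partial_\nu\Omega}{\partial_W\Omega-\partial_W\delta}
\le\frac{4L_0}{\pi(W-2)}\le\frac4\pi .
\end{equation}
For odd $N$ we have $W>9$. Then $|\partial_W\delta|<0.04\,m$ and $L_0(X-Y)<0.43\,\nu$. Also
$Y\le\sqrt{XY}\le\frac12\tan\frac\pi2(\eta+\eta')$, so
\[
L_0Y\le\frac{L_0}2\tan\frac{\pi}{2(L_0+L_1)}\le\frac32\tan\frac{\pi}{6+4\sqrt2}<0.42 ,
\]
because the middle expression decreases with $W$. It follows that $X<0.29$ and
$1-X^2>0.91$, and
\begin{equation}
\frac{dW_N}{d\nu}\le\frac{\partial_\nu\Omega}{0.96\,m}
\le\frac{2\,(0.84+0.43\,\nu)}{0.96\times0.91}<2(1+\nu).
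\end{equation}
This completes the proof.

As an independent check, take the lowest level at $\nu=1-\epsilon$. There
$\Delta_0^-/\Delta_0^+\simeq-1+\epsilon/n_0$ and $\Delta_1^-/\Delta_1^+\simeq-\frac12$, so
(\ref{j1}) gives $n_0\simeq2\epsilon/3$ and $E\simeq8\epsilon/3$. For $\nu>1$ this level has
$E=0$. First order perturbation theory at the bosonic point contains the contact term
$4\pi|\epsilon|\,\delta^2({\bf r}_1-{\bf r}_2)$, and in this state
$\langle\delta^2\rangle=1/(3\pi)$. It predicts the same jump in slope, $8/3$.

\subsection{The case $j=2$}

There are two nonlinear sectors, both with $q=1$. For $\sigma=1$ and $\nu<1$,
\begin{equation}
\D=\frac{\Delta_1^-\Delta_2^++\Delta_2^-\Delta_1^+}{3(W-5)} .
\end{equation}
For $\sigma=0$ and $\nu<2$, with $G_k=\Delta_k^-/\Delta_k^+$,
\begin{equation}
\D=\Delta_0^+\Delta_1^+\Delta_2^+\;
\frac{3(W-5)G_0+4(W-4)G_1+(W-1)G_2}{12\,(W-1)(W-4)(W-5)} .
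\label{j2}
\end{equation}
The integer points provide another check. At $\nu=0,1,2$ the ratio $G_k$ equals $1$,
$(2k^2-W)/4$ and $[(W-1)^2-4\lambda_k]/16$, and the fraction in (\ref{j2}) reduces to
\begin{equation}
\frac{2}{3(W-1)(W-5)},\qquad-\frac1{6(W-4)},\qquad\frac1{24}.
\end{equation}
The denominators remove the Landau levels $(0,0)$ and $(0,1)$ at $\nu=0$, and $(0,0)$ at
$\nu=1$. These are exactly the states that (\ref{free}) excludes because they cannot carry
spin 2.

\section{Conclusions}

The problem of two ideal anyons on the rotation invariant sphere is exactly solvable. At each
spin the energy equation is solved by hypergeometric functions labeled by the difference $k$
of two Landau levels. When all relative angular momenta are positive, the boundary conditions
act on each $k$ separately and the levels are linear in the statistics. When some are
negative, the boundary conditions mix the different $k$, and the levels are the zeros of
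(\ref{main}). None of these is linear.

Some questions remain. For $j\ge2$ we have determined the levels and the endpoints of their
flow, but not whether neighboring levels can touch. The planar limit, in which $\nu$ and $j$
grow at fixed $q$, should be accessible from (\ref{main}), but we have not carried it out.
Finally, the differences $H_a-H_b$ commute locally with the Hamiltonian for any number of
anyons. It would be interesting to know whether the boundary conditions for three particles
can be organized by them in a similar way.

\begin{thebibliography}{99}

\bibitem{LMW} J.M. Leinaas and J. Myrheim, Nuovo Cim. B {\bf 37} (1977) 1;
F. Wilczek, Phys. Rev. Lett. {\bf 49} (1982) 957.

\bibitem{CMO} A. Comtet, J. McCabe and S. Ouvry, Phys. Rev. D {\bf 45} (1992) 709.

\bibitem{OP} S. Ouvry and A.P. Polychronakos, ``Anyons on the sphere: analytic states and
spectrum,'' Nucl. Phys. B {\bf 949} (2019) 114797, arXiv:1908.10368.

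\bibitem{PO} A.P. Polychronakos and S. Ouvry, ``Two anyons on the sphere: nonlinear states
and spectrum,'' arXiv:1910.00587.

\bibitem{BLLY} M. Brooks, M. Lemeshko, D. Lundholm and E. Yakaboylu, ``Molecular impurities
as a realization of anyons on the two-sphere,'' Phys. Rev. Lett. {\bf 126} (2021) 015301,
arXiv:2009.05948; see also arXiv:2108.06966.

\bibitem{GJ} M. Gattu and J.K. Jain, ``Shape deformation and braid statistics of fractional
quantum Hall quasiparticles,'' arXiv:2609.20985, Appendix C.

\bibitem{GPT} F.A. Gr\"unbaum, I. Pacharoni and J. Tirao, ``Matrix valued spherical functions
associated to the complex projective plane,'' arXiv:math/0108042.

\bibitem{Sh} A.V. Shchepetilov, ``Two-body quantum mechanical problem on spheres,''
arXiv:math-ph/0507050.

\bibitem{WY} T.T. Wu and C.N. Yang, Nucl. Phys. B {\bf 107} (1976) 365.

\bibitem{LS} D. Lundholm and J.P. Solovej, Ann. Henri Poincar\'e {\bf 15} (2014) 1061.

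\bibitem{cont} ``Existence and continuity of the thermodynamic limit for anyons,''
arXiv:2612.39050, Lemma 2.3.

\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapter 15.

\end{thebibliography}

\end{document}
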